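\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{parskip}
\usepackage[textwidth=14.5cm, textheight=22cm]{geometry}
\usepackage[bookmarksnumbered]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tails}{tails}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\acal}{\mathcal{A}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\ecal}{\mathcal{E}}
\newcommand{\gcal}{\mathcal{G}}
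\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}
\newcommand{\ocal}{\mathcal{O}}
\newcommand{\pcal}{\mathcal{P}}
\newcommand{\qcal}{\mathcal{Q}}
\newcommand{\rcal}{\mathcal{R}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\EO}{\ecal^{-1}\ocal}
\newcommand{\osp}{O(2)\mathrm{Sp}_{\qq}}
\newcommand{\rmod}{\textup{mod--}}
\newcommand{\kos}{/\!\!/}

\title{Basic Cells for Rational $O(2)$--Equivariant Spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Barnes proved that rational $O(2)$--equivariant spectra are Quillen equivalent to
differential objects in the abelian model of Greenlees. We give a short new proof.
Both homotopy categories have a set of compact generators for which the maps into
and out of the generators of finite isotropy lie in degrees zero and one.
We show that these maps, together with the geometric fixed points at the two
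infinite subgroups, determine the model category. It also follows that the rational
$O(2)$--equivariant stable homotopy category is rigid.
\end{abstract}

{\small \noindent \textbf{MSC:} 55P91, 55P42, 55P62 \\
\noindent \textbf{Keywords:} equivariant spectra, algebraic models, Morita theory,
dg categories, rigidity}

\tableofcontents

\section{Introduction}

For a compact Lie group $G$, a conjecture of Greenlees predicts that the homotopy
theory of rational $G$--spectra is that of differential objects in an explicit
abelian category. For the circle group $\torus=SO(2)$ this category was constructed
in \cite{gre99}. Quillen equivalences were given by Shipley \cite{shi02} and by
Barnes, Greenlees, K\c{e}dziorek and Shipley \cite{BGKS}.

For $O(2)$ the abelian category goes back to \cite{gre98}. Its differential objects
form the product of a \textbf{toral model} $d\acal(\ccal)$, which accounts for the
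subgroups of $\torus$, and a \textbf{dihedral model} $dg\acal(\dcal)$, which
accounts for the other subgroups. Write $\osp$ for orthogonal $O(2)$--spectra with
the rational model structure. Our subject is the main theorem of Barnes \cite{bar17}.

\begin{theorem}\label{thm:main}
The model categories
\[
\osp \quad\textrm{and}\quad d\acal(\ccal)\times dg\acal(\dcal)
\]
are connected by a zig-zag of Quillen equivalences.
\end{theorem}

The proof in \cite{bar17} splits $\osp$ into two factors and treats the dihedral
one by tilting. The toral factor is replaced by a cellularised diagram of localised
module categories, built from the commutative ring spectrum $DE\mathcal{F}_+$. One
then takes fixed points, passes to chain complexes, proves a formality statement and
removes the localisations and the cellularisation. These steps rest on the
corresponding steps for the circle in \cite{BGKS}. Greenlees \cite{gre25} has since
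treated all one--dimensional groups uniformly, by a method modelled on those two papers.

We give a proof that uses none of these constructions. It does not assume the case
of the circle, an Adams sequence, or any prior equivalence of homotopy categories.
By Morita theory, each side is determined by the dg category of maps between a set
of compact generators. We use a set $\scal$ of generators attached to the finite
subgroups, and a set $\pcal$ of three generators attached to $\torus$ and $O(2)$.
The maps within $\pcal$ are complicated, and occur in arbitrarily high degrees. The
point of the proof is that they never need to be calculated.

The maps with source or target in $\scal$ are described by a quiver and lie in
degrees zero and one. Starting from this quiver, we kill all other homology with
source or target in $\scal$, and obtain a dg category $\qcal$. It maps to the dg
category of generators on either side, because the obstruction groups are zero.
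Every arrow of $\qcal$ has an end in $\scal$, so the quotient by $\scal$ leaves
only the identity maps of $\pcal$. Geometric fixed points show that the same is true
in the target. The five lemma then deals with the maps within $\pcal$.

Since this argument only inspects homotopy categories, it also proves rigidity.

\begin{theorem}\label{thm:rigid}
Let $\mcal$ be a proper, cofibrantly generated, simplicial, stable model category.
If the homotopy categories of $\mcal$ and $\osp$ are equivalent as triangulated
categories, then $\mcal$ and $\osp$ are Quillen equivalent.
\end{theorem}

The closest earlier argument is Shipley's for the circle \cite{shi02}. She applies
Morita theory to the basic cells of \cite{gre99} and maps an intermediate dg
category to both sides, and we follow that outline. Her construction calculates all
the maps between the cells and their Massey products, and matches these using a
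triangulated equivalence quoted from \cite{gre99}. Barnes and Roitzheim \cite{BR}
observed that it proves rigidity for the circle. Our dihedral generators are, up to
splitting, those of \cite{bar17}. Killing cycles by adjoining free generators goes
back to Tate \cite{tate}. The principle that deleting vertices of a free dg quiver
computes a quotient category appears in work of Keller \cite{kel11} and of Kalck and
Yang \cite{KY}; we prove the instance that we need. What is new here is the use of
this principle to replace the calculation of maps within $\pcal$ and of all higher products.

From \cite{bar17} we take only the three model categories named in
Theorem~\ref{thm:main}. That paper also notes further properties of its particular
zig-zag: it is monoidal on the toral factor, and is compatible with restriction to
$\torus$ and with the Adams sequences. These are not part of the theorem and we do
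not claim them for our zig-zag.

\subsection{Organisation}

Section~\ref{sec:spectra} recalls Morita theory, defines a system of basic cells and
finds such a system in rational $O(2)$--spectra. Sections~\ref{sec:toral} and
\ref{sec:dihedral} find one in the algebraic model. Section~\ref{sec:comparison}
constructs $\qcal$ and proves both theorems. It uses nothing from the earlier
calculations except their conclusions, and can be read directly after
Definition~\ref{def:cells}.

\section{Rational \texorpdfstring{$O(2)$}{O(2)}--Spectra}\label{sec:spectra}

Vector spaces and dg categories are over $\qq$. Grading is homological and
$[X,Y]_i=[\Sigma^iX,Y]$. Let $W$ be the group of order two. For a sign $\eps=\pm$
we write $\qq^\eps$ for the corresponding one--dimensional representation of $W$
and $V^\eps$ for the corresponding eigenspace of a representation $V$.

A \textbf{homology theory} on a triangulated category is a functor to graded vector
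spaces that preserves suspensions and coproducts and takes triangles to long exact
sequences. A set of compact objects \textbf{generates} if the homology theories that
they represent jointly detect zero objects. Equivalently, the localising subcategory
that they generate is the whole category \cite[Lemma 2.2.1]{SS}.

\subsection{Model structures and Morita theory}

The model category $\osp$ is the localisation of orthogonal $O(2)$--spectra whose
weak equivalences are the maps inducing isomorphisms on $\pi_*^H(-)\otimes\qq$ for
all closed subgroups $H$. It is proper, cofibrantly generated, simplicial and stable,
see \cite[Sections III.4 and IV.6]{MM} and \cite[Section 5]{bar09}.

A \textbf{$\Ch(\qq)$--model category} is the analogue of a simplicial model category
with rational chain complexes in place of simplicial sets \cite[Section 2]{shi02}.
An example is the category $\rmod\rcal$ of right modules over a small dg category
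$\rcal$, with objectwise weak equivalences and fibrations. We write
$\hat y=\rcal(-,y)$ for a representable module, so that $[\hat y,M]_*=H_*M(y)$.
We use two general results.

\begin{theorem}[Schwede--Shipley, Shipley]\label{thm:morita}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item Let $\mcal$ be a proper, cofibrantly generated, simplicial, stable model
category whose homotopy category is $\qq$--linear and has a set of compact generators.
Then $\mcal$ is Quillen equivalent to $\rmod\rcal$ for some small dg category $\rcal$.
\item Let $\mcal$ be a $\Ch(\qq)$--model category and $\gcal$ a set of cofibrant and
fibrant compact generators. Let $\rcal$ be the full dg subcategory on $\gcal$. Then
$\Hom(\gcal,-)\colon\mcal\to\rmod\rcal$ is a right Quillen equivalence. It takes
$y\in\gcal$ to $\hat y$.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 3.8.2]{SS} combined with \cite[Corollary 2.16]{shi07}.
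Part (b) is \cite[Theorem 3.6]{shi02}.

The next lemma contains all that we use about the model structures on the algebraic
side. Let $S^{k-1}\to D^k$ be the generating cofibrations of $\Ch(\qq)$.

\begin{lemma}\label{lem:fractions}
Let $\mcal$ be the category of differential objects in a graded $\qq$--linear
abelian category with exact filtered colimits. Suppose that $\mcal$ has a cofibrantly
generated model structure whose weak equivalences are the homology isomorphisms
and whose generating cofibrations are the maps $A\otimes S^{k-1}\to A\otimes D^k$,
for $k\in\mathbb{Z}$ and $A$ in some set of objects. Then $\mcal$ is a
$\Ch(\qq)$--model category, and for all objects $B$ and $X$
\[
[B,X]_*=\colim_{X\to X'}H_*\Hom(B,X').
\]
The colimit is over the filtered category of homology isomorphisms out of $X$, taken
up to chain homotopy. Coproducts in the homotopy category are direct sums.
\end{lemma}
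\begin{proof}
For $A$ in the given set, $A\otimes-$ preserves cofibrations. The pushout product of
$A\otimes i$ with $j$ is $A\otimes(i\,\square\,j)$, so the pushout product of a
cofibration $f$ of $\mcal$ with a cofibration $j$ of $\Ch(\qq)$ is a cofibration.
Cofibrations are monomorphisms, and $f\,\square\,j$ has cokernel
$\coker f\otimes\coker j$, which is acyclic if either factor is. This proves the
first claim. The homotopy category is the localisation at the homology isomorphisms,
hence is the usual derived category, and the formula is its calculus of fractions.
The last claim holds because direct sums are exact.
\end{proof}

\subsection{Systems of basic cells}

\begin{definition}\label{def:cells}
A \textbf{system of basic cells} in a $\qq$--linear triangulated category with
coproducts is a set of compact generators $\gcal=\scal\sqcup\pcal$, where
\[
\scal=\{a_n^\eps,\,b_n^\eps\mid n\geqslant1,\ \eps=\pm\},\qquad \pcal=\{p^+,p^-,q\},
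\]
together with the following maps for each $n\geqslant 1$. The maps $t_n^\eps$ have
degree one and the others have degree zero.
\begin{equation}\label{eq:quiver}
\vcenter{\xymatrix@C+0.3cm{
a_n^+\ar[r]^{r_n^+}&p^+\ar[d]^{t_n^+}&&b_n^+\ar@<0.5ex>[r]^{u_n}&q\ar@<0.5ex>[l]^{v_n}\\
p^-\ar[u]^{t_n^-}&a_n^-\ar[l]^{r_n^-}&&b_n^-
}}
\end{equation}
Call an ordered pair $(x,y)$ of cells \textbf{marked} if $x\in\scal$ or $y\in\scal$.
We require two conditions.
\begin{enumerate}[label=(C\arabic*)]
\item We have $v_nu_n=\id$. The direct sum of the groups $[x,y]_*$ over all marked
pairs has as a basis
\begin{equation}\label{eq:list}
\id_s\ \ (s\in\scal),\qquad r_n^\eps,\qquad t_n^\eps,\qquad t_n^\eps r_n^\eps,\qquad u_n,\qquad v_n.
\end{equation}
\item For each $p\in\pcal$ there is a homology theory $\phi_p$ which vanishes on all
cells other than $p$ and takes $p$ to $\qq$ in degree zero. Moreover
$[p,X]_*\cong\phi_p(X)$, naturally for those $X$ with $[s,X]_*=0$ for all $s\in\scal$.
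\end{enumerate}
We call $a_n^\eps$ and $p^\eps$ the \textbf{toral cells}, and $b_n^\eps$ and $q$ the
\textbf{dihedral cells}.
\end{definition}

A triangulated equivalence, and in particular a Quillen equivalence, carries a
system of basic cells to another such system.

\subsection{Basic cells in spectra}

In this subsection $G=O(2)$ and all spectra and homotopy groups are rational. Up to
conjugacy, the proper closed subgroups $H$ of $G$ are the cyclic groups $C_n$, the
dihedral groups $D_{2n}$ of order $2n$ ($n\geqslant1$) and $\torus$. The Weyl group
$W_GH$ is isomorphic to $O(2)$ in the first case and to $W$ in the other two. Thus
$\pi_0W_GH=W$ in every case.

Let $\Phi_*^H(X)$ be the homotopy groups of the geometric $H$--fixed points of $X$.
We need three standard facts, see \cite[Sections II.9, V.2 and II.6]{LMS} respectively.
\begin{enumerate}[label=(T\arabic*)]
\item Geometric $H$--fixed points depend only on the underlying $H$--spectrum and
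preserve smash products. The homology theories $\Phi_*^H$ jointly detect zero objects,
and $\Phi_*^H(\Sigma^\infty Y)=\widetilde H_*(Y^H;\qq)$. There is a natural map
$\pi_*^H(X)\to\Phi_*^H(X)$, equivariant for $\pi_0W_GH$. It is an isomorphism if
$\Phi_*^K(X)=0$ for every proper closed subgroup $K$ of $H$.
\item For finite $H$, the rational Burnside ring of $H$ has an idempotent $e_H$ which
acts as the identity on $\Phi_*^H$ and as zero on $\Phi_*^K$ for proper subgroups $K$.
The element $1-e_H$ is a linear combination of the classes $[H/K]$ with $K$ proper.
For $G$, the idempotent $e_\dcal=1-\frac12[G/\torus]$ acts on $\Phi_*^K$ as zero if
$K\leqslant\torus$ and as the identity otherwise.
\item (Wirthm\"uller isomorphism.) If $L$ is the tangent representation of $H$ at the
identity coset of $G/H$, then $[X,G_+\wedge_HY]_*^G\cong[X,S^L\wedge Y]_*^H$ naturally.
\end{enumerate}

For finite $H$, let $\sigma_H=G_+\wedge_He_H\sph$. This is a retract of $G/H_+$.

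\begin{lemma}\label{lem:sigma}
Let $H$ be finite. Put $d=1$ if $H\leqslant\torus$ and $d=0$ otherwise.
\begin{enumerate}[label=\textup{(\alph*)},noitemsep]
\item There is a natural isomorphism $[\sigma_H,X]_*\cong\Phi_*^H(X)$.
\item There is a natural isomorphism $[X,\sigma_H]_i\cong\Hom(\Phi_{d-i}^H(X),\qq)$.
\item The map $\sigma_H\to G/H_+$ induces $\Phi_*^H(\sigma_H)\cong H_*(W_GH;\qq)$.
If $K$ is not conjugate to $H$, then $\Phi_*^K(\sigma_H)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), facts (T1) and (T2) give
$[\sigma_H,X]_*=\pi_*^H(e_H\sph\wedge X)\cong\Phi_*^H(X)$.

For (b), rotations act trivially on the line $L$ and reflections act by $-1$, so
$\dim L^H=d$. Hence $Z=S^L\wedge e_H\sph$ has $\Phi_*^H(Z)=\Sigma^d\qq$ and
$\Phi_*^K(Z)=0$ for proper subgroups $K$ of $H$. Applying $\Phi^H_*$ gives a map
\[
[X,Z]^H_i\longrightarrow\Hom(\Phi^H_{d-i}(X),\Phi_d^H(Z))
\]
of cohomology theories in the $H$--spectrum $X$. By (T1) it is an isomorphism for
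$X=\sph$, and both sides vanish for $X=H/K_+$ with $K$ proper. So it is always an
isomorphism, and (b) follows from (T3).

For (c), the complement of $\sigma_H$ in $G/H_+$ is a retract of a wedge of orbits
$G/K_+$ with $K$ a proper subgroup of $H$, by (T2). These have no $H$--fixed points,
while $(G/H)^H=W_GH$. This gives the first claim. If $\Phi_*^K(\sigma_H)\neq0$, then
$(G/H)^K$ is non-empty, so $K$ is finite and subconjugate to $H$. By (a) and (b),
$\Phi_*^K(\sigma_H)$ is then dual to a shift of $\Phi_*^H(\sigma_K)$. So the latter is
non-zero and $H$ is subconjugate to $K$.
\end{proof}

\begin{proposition}\label{prop:top}
The homotopy category of $\osp$ has a system of basic cells.
\end{proposition}
\begin{proof}
The action of $W$ on $\Phi_*^H$ gives an involution of $\sigma_H$, compatible with
right translation on $G/H$. Likewise $W$ acts on $G/\torus_+$. Split these objects
into eigenspaces and put $q=e_\dcal\sph$:
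\[
\sigma_{C_n}=a_n^+\vee a_n^-,\qquad \sigma_{D_{2n}}=b_n^+\vee b_n^-,\qquad
G/\torus_+=p^+\vee p^-.
\]
All of these are retracts of orbits, hence compact. The objects $a_n^\eps$,
$b_n^\eps$, $p^\eps$ and $q$ represent $\Phi_*^{C_n}(-)^\eps$,
$\Phi_*^{D_{2n}}(-)^\eps$, $\pi_*^\torus(-)^\eps$ and $\pi_*^G(q\wedge-)$
respectively. Their geometric fixed points are as follows, and
$\Phi_*^{C_m}$ and $\Phi_*^{D_{2m}}$ vanish on $a_n^\eps$ and $b_n^\eps$ for $m\neq n$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
&\Phi_*^{C_n}&\Phi_*^{D_{2n}}&\Phi_*^\torus&\Phi_*^G\\ \hline
a_n^\eps&\qq^\eps\oplus\Sigma\qq^{-\eps}&0&0&0\\
b_n^\eps&0&\qq^\eps&0&0\\
p^\eps&\qq^\eps&0&\qq^\eps&0\\
q&0&\qq^+&0&\qq
\end{array}
\]
The last two rows follow from (T1) and (T2). The first two follow from
Lemma~\ref{lem:sigma}(c), where the Weyl group acts by left translation and the
involution of $\sigma_H$ acts by right translation. The two translations agree on the
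group $W$. On the group $O(2)$, left and right translation by a reflection each swap
the two components. Their composite is conjugation, which acts by $+1$ on $H_0$ and
by $-1$ on $H_1$.

\emph{Condition (C1).} The first two columns give all maps with source in $\scal$.
Choose generators $r_n^\eps$ of $[a_n^\eps,p^\eps]_0$ and $u_n$ of $[b_n^+,q]_0$.
They induce isomorphisms on $\Phi_0^{C_n}$ and $\Phi_0^{D_{2n}}$ respectively.

By Lemma~\ref{lem:sigma}(b), $[q,\sigma_{C_n}]_*=0$ and $[p^\eps,\sigma_{C_n}]_*$ is
one--dimensional in degree one. By naturality of that isomorphism, composition with
$r_n^\eps$ is an isomorphism
\[
[p^\eps,a_n^+\vee a_n^-]_1\longrightarrow[a_n^\eps,a_n^+\vee a_n^-]_1=[a_n^\eps,a_n^{-\eps}]_1.
\]
It respects the wedge decomposition. So a generator $t_n^\eps$ of the source lies in
$[p^\eps,a_n^{-\eps}]_1$, and $t_n^\eps r_n^\eps$ generates the target. In the same
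way $[p^\eps,\sigma_{D_{2n}}]_*=0$, and composition with $u_n$ is an isomorphism from
$[q,b_n^+\vee b_n^-]_*$ to $[b_n^+,b_n^+]_*=\qq\cdot\id$. Let $v_n$ be the preimage
of the identity. This accounts for all marked pairs.

\emph{Condition (C2).} Put $\phi_{p^\eps}=\Phi_*^\torus(-)^\eps$ and $\phi_q=\Phi_*^G$.
The table gives their values on the cells. Suppose $[s,X]_*=0$ for all $s\in\scal$,
so that $\Phi_*^H(X)=0$ for all finite $H$. Then $\pi_*^\torus(X)\cong\Phi_*^\torus(X)$
by (T1). Since $q\wedge X$ has trivial geometric fixed points at every proper closed
subgroup, we also have $\pi_*^G(q\wedge X)\cong\Phi_*^G(X)$.

If in addition $[p,X]_*=0$ for all $p\in\pcal$, then all geometric fixed points of
$X$ vanish and $X\simeq0$. Hence the cells generate.
\end{proof}

\section{The toral model}\label{sec:toral}

In this section we recall $d\acal(\ccal)$ and find the toral cells in its homotopy category.

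\subsection{The model \texorpdfstring{$d\acal(\ccal)$}{dA(C)}}

Let $\ocal$ be the graded ring $\prod_{n\geqslant1}\qq[c_n]$, where $c_n$ has degree
$-2$ and the generator of $W$ sends $c_n$ to $-c_n$. Let $e_n$ be the idempotent of
the $n$th factor. Inverting the Euler classes is the exact functor on $\ocal$--modules
\[
\ecal^{-1}N=\colim_m\Big(\bigoplus_{n\leqslant m}(e_nN)[c_n^{-1}]\ \oplus\ (1-e_1-\dots-e_m)N\Big)
=\EO\otimes_\ocal N.
\]
Let $I_m$ be the ideal generated by $c_1^m,\dots,c_m^m$ and $1-e_1-\dots-e_m$. It is
stable under $W$. It is a finite sum of shifts of summands of $\ocal$, hence is
projective. Two facts can be read from the formula for $\ecal^{-1}N$.
\begin{enumerate}[label=(E\arabic*),noitemsep]
\item $\ecal^{-1}N=0$ if and only if each element of $N$ is annihilated by some $I_m$.
\item If each $c_n$ acts bijectively on $e_nN$, then $N\to\ecal^{-1}N$ is an isomorphism.
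\end{enumerate}

\begin{definition}
An object of $d\acal(\ccal)$ is a map
\[
X=(\beta\colon N\longrightarrow\EO\otimes U)
\]
of $\ocal$--modules in $\Ch(\qq[W])$ such that $\ecal^{-1}\beta$ is an isomorphism.
Here $U$ lies in $\Ch(\qq[W])$ and $W$ acts diagonally on tensor products. A morphism
is a pair of equivariant chain maps, $N\to N'$ (linear over $\ocal$) and $U\to U'$,
commuting with the structure maps.
\end{definition}

Kernels and colimits are formed on $N$ and $U$ separately. The model structure used in
\cite{bar17} is lifted from the dualisable model structure of \cite[Section 6]{bar16}.
Its weak equivalences are the maps inducing isomorphisms on $H_*N$ and $H_*U$. Its
generating cofibrations are the maps $A\otimes S^{k-1}\to A\otimes D^k$ with $A$
induced from a dualisable object without $W$--action. So Lemma~\ref{lem:fractions} applies.

To calculate in the homotopy category, we arrange for $\beta$ to be surjective.

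\begin{lemma}\label{lem:onto}
Every $X$ in $d\acal(\ccal)$ has a weak equivalence $X\to X'$ such that the structure
map of $X'$ is surjective.
\end{lemma}
\begin{proof}
Let $y\in\EO\otimes U$ be homogeneous of degree $k$. Applying (E1) to $\coker\beta$
gives an ideal $I_y=I_m$ with $I_y\,y$ contained in the image of $\beta$. As $I_y$ is
projective, multiplication by $y$ lifts to an $\ocal$--linear map $I_y\to N$ of degree
$k$. Put $D_y=\qq[W]\otimes D^k$. The element $y$ and this lift extend uniquely to
compatible maps
\[
\ocal\otimes D_y\longrightarrow\EO\otimes U\quad\textrm{and}\quad I_y\otimes D_y\longrightarrow N
\]
of $\ocal$--modules in $\Ch(\qq[W])$. Let $N'$ be the pushout of
\[
\bigoplus_y\ocal\otimes D_y\longleftarrow\bigoplus_yI_y\otimes D_y\longrightarrow N.
\]
The induced map $\beta'\colon N'\to\EO\otimes U$ is surjective. The map $N\to N'$ is
injective with cokernel $\bigoplus_y(\ocal/I_y)\otimes D_y$, which is acyclic and is
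killed by $\ecal^{-1}$. Hence $\beta'$ is an object $X'$ of $d\acal(\ccal)$ and $X\to X'$
is a weak equivalence.
\end{proof}

For $B=(\alpha\colon M\to\EO\otimes V)$ and $X$ as above, consider the map of complexes
\begin{equation}\label{eq:R}
\Hom_\ocal(M,N)\oplus\Hom(V,U)\longrightarrow\Hom_\ocal(M,\EO\otimes U),\qquad
(f,g)\longmapsto\beta f-(1\otimes g)\alpha.
\end{equation}
Let $R(B,X)$ be the $W$--invariants of its mapping fibre.

\begin{lemma}\label{lem:R}
Suppose that $M$ is projective as a graded $\ocal$--module and that $\Hom_\ocal(M,-)$
preserves homology isomorphisms. Then $[B,X]_*\cong H_*R(B,X)$, naturally in $B$ and $X$.
\end{lemma}
\begin{proof}
The $W$--invariants of the kernel of \eqref{eq:R} form the complex $\Hom(B,X)$. If
$\beta$ is surjective then so is \eqref{eq:R}, and so the natural map
$\Hom(B,X)\to R(B,X)$ is a homology isomorphism. By Lemma~\ref{lem:onto}, the $X'$ with
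surjective structure map are cofinal in the colimit of Lemma~\ref{lem:fractions}.
Since $R(B,-)$ preserves homology isomorphisms, that colimit is $H_*R(B,X)$.
\end{proof}

\subsection{The toral cells}

Let $\ocal(n)=(1-e_n)\ocal\oplus c_n^{-1}\qq[c_n]$, a projective submodule of $\EO$
containing $\ocal$. Define
\[
p^\eps=(\ocal\otimes\qq^\eps\to\EO\otimes\qq^\eps),\qquad
p^\eps(n)=(\ocal(n)\otimes\qq^\eps\to\EO\otimes\qq^\eps).
\]
Let $a_n^\eps$ be the mapping fibre of the inclusion $p^\eps\to p^\eps(n)$, with
projection $r_n^\eps\colon a_n^\eps\to p^\eps$. The quotient $\ocal(n)/\ocal$ is spanned
by $c_n^{-1}$, so is a copy of $\Sigma^2\qq^-$. Therefore
\begin{equation}\label{eq:a}
a_n^\eps\simeq(\Sigma\qq^{-\eps}\to0),
\end{equation}
where $e_n$ acts as the identity and $c_n$ as zero.

\begin{proposition}\label{prop:toral}
The objects $a_n^\eps$ and $p^\eps$ are compact generators of the homotopy category of
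$d\acal(\ccal)$. They satisfy the parts of \textup{(C1)} and \textup{(C2)} that concern
toral cells.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:R} applies to $p^\eps$, $p^\eps(n)$ and $a_n^\eps$. For the first it gives
\begin{equation}\label{eq:p}
[p^\eps,X]_*=H_*\big(\textrm{fibre of }N\oplus U\to\EO\otimes U\big)^\eps.
\end{equation}
The complex $R(a_n^\eps,X)$ is the cone of $R(p^\eps(n),X)\to R(p^\eps,X)$. This map is
an isomorphism on the second and third of the terms in \eqref{eq:R}. On the first term
it is the $\eps$--eigenspace of the sum of the identity of $(1-e_n)N$ and
\[
c_n\colon\Sigma^{-2}\qq^-\otimes e_nN\longrightarrow e_nN.
\]
Writing $N\kos c_n$ for the cone of this last map, we obtain
\begin{equation}\label{eq:kos}
[a_n^\eps,X]_*=H_*(N\kos c_n)^\eps.
\end{equation}
Composition with $r_n^\eps$ is induced by projecting the fibre in \eqref{eq:p} to $N$
and then applying $N\to e_nN\to N\kos c_n$. Both formulas commute with direct sums, so
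the objects are compact.

\emph{Condition (C1).} For $X=p^\delta$ we have $H_*(N\kos c_n)=\qq^\delta$. For
$X=a_m^\delta$ we use \eqref{eq:a}. Then $N\kos c_n$ is zero if $m\neq n$ and is
$\Sigma\qq^{-\delta}\oplus\qq^\delta$ if $m=n$, the first summand being $N$ itself. By
\eqref{eq:kos}, the maps from $a_n^\eps$ to the cells are thus one copy of $\qq$ in each
of $[a_n^\eps,p^\eps]_0$, $[a_n^\eps,a_n^\eps]_0$ and $[a_n^\eps,a_n^{-\eps}]_1$.

By \eqref{eq:p}, $[p^\eps,a_n^\delta]_*=(\Sigma\qq^{-\delta})^\eps$. This is zero for
$\delta=\eps$. For $\delta=-\eps$ it has one generator $t_n^\eps$, of degree one. The
composite $t_n^\eps r_n^\eps$ is the image of this generator under the inclusion of the
summand $N$ in $N\kos c_n$, so it is non-zero. In particular $r_n^\eps\neq0$.

\emph{Condition (C2).} Put $\phi_{p^\eps}(X)=H_*(U)^\eps$, which has the required values
on the cells. Suppose $[a_n^\eps,X]_*=0$ for all $n$ and $\eps$. By \eqref{eq:kos}, each
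$c_n$ acts bijectively on $e_nH_*N$. By (E2) and the exactness of $\ecal^{-1}$, the map
$N\to\ecal^{-1}N\cong\EO\otimes U$ is a homology isomorphism. So \eqref{eq:p} reduces to
$[p^\eps,X]_*\cong H_*(U)^\eps$.

If these groups also vanish, then $U$ is acyclic and hence so is $N$. Thus the cells generate.
\end{proof}

\section{The dihedral model}\label{sec:dihedral}

\begin{definition}
An object $M$ of $dg\acal(\dcal)$ consists of complexes $M_n\in\Ch(\qq[W])$ for
$n\geqslant1$, a complex $M_\infty\in\Ch(\qq)$ with trivial $W$--action, and an
equivariant chain map
\[
M_\infty\longrightarrow\tails(M)=\colim_k\prod_{n\geqslant k}M_n.
\]
A morphism consists of equivariant chain maps on each $M_n$ and on $M_\infty$, commuting
with the structure maps.
\end{definition}

Kernels and colimits are formed termwise. Let $b_n^\eps$ be the object with $\qq^\eps$
at $n$ and zero elsewhere. Let $q$ be the object with $\qq^+$ at every $n$ and at
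$\infty$, and with the diagonal structure map. In the model structure of \cite{bar17}
the weak equivalences are the termwise homology isomorphisms. The generating
cofibrations are obtained by tensoring $S^{k-1}\to D^k$ with $q$ and with
$b_n^+\oplus b_n^-$. So Lemma~\ref{lem:fractions} applies again.

\begin{proposition}\label{prop:dihedral}
The objects $b_n^\eps$ and $q$ are compact generators of the homotopy category of
$dg\acal(\dcal)$. They satisfy the parts of \textup{(C1)} and \textup{(C2)} that concern
dihedral cells.
\end{proposition}
\begin{proof}
Clearly $\Hom(b_n^\eps,M)=M_n^\eps$. An element of $\Hom(q,M)$ is an element of
$M_\infty$ together with a representative in $\prod_nM_n^+$ of its image in $\tails(M)$.
Such a representative always exists, by averaging over $W$. Hence there is a natural
short exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\bigoplus_nM_n^+\longrightarrow\Hom(q,M)\longrightarrow M_\infty\longrightarrow0.
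\end{equation}
So $\Hom(b_n^\eps,-)$ and $\Hom(q,-)$ preserve homology isomorphisms and direct sums. By
Lemma~\ref{lem:fractions}, their homology gives the maps in the homotopy category, and the
objects are compact.

Let $u_n$ and $v_n$ be the inclusion and projection of the summand $b_n^+$ of $q$. The
formula for $\Hom(b_n^\eps,M)$ and the sequence \eqref{eq:ses} give (C1). For (C2), put
$\phi_q(M)=H_*M_\infty$. If $[b_n^\eps,M]_*=0$ for all $n$ and $\eps$, then each $M_n$ is
acyclic and \eqref{eq:ses} gives $[q,M]_*\cong H_*M_\infty$. If this also vanishes, then
$M$ is acyclic. Thus the cells generate.
\end{proof}

\section{The comparison}\label{sec:comparison}

In this section we show that a system of basic cells determines a $\Ch(\qq)$--model
category up to Quillen equivalence.

\subsection{A universal dg category}

Suppose that a dg category is, apart from its differential, the linear path category of
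a graded quiver. To \textbf{kill} a cycle $z\colon x\to y$ of degree $i$ is to adjoin a
new arrow $x\to y$ of degree $i+1$ with differential $z$. A dg functor extends over the
new arrow if and only if it takes $z$ to a boundary.

\begin{definition}\label{def:Q}
Let $\qcal_0$ be the linear path category of the graded quiver \eqref{eq:quiver}, with
vertex set $\gcal$ and zero differential. Form $\qcal_1$ by killing the cycles
\begin{equation}\label{eq:relations}
t_m^\eps r_n^\eps\ \ (m\neq n),\qquad r_n^{-\eps}t_n^\eps r_n^\eps,\qquad
v_mu_n\ \ (m\neq n),\qquad v_nu_n-\id.
\end{equation}
For $j\geqslant1$, form $\qcal_{j+1}$ from $\qcal_j$ by killing, for each marked pair $(x,y)$,
\begin{itemize}[noitemsep]
\item all cycles of degree at least two in $\qcal_j(x,y)$, if $x$ and $y$ are toral,
\item all cycles of degree at least one in $\qcal_j(x,y)$, if $x$ and $y$ are dihedral.
\end{itemize}
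Let $\qcal$ be the union of the $\qcal_j$. The \textbf{stage} of an arrow is the least
$j$ such that it lies in $\qcal_j$.
\end{definition}

No arrow joins a toral cell to a dihedral cell. More importantly, \emph{every arrow has
its source or its target in $\scal$}. The next two lemmas are all that we need to know
about $\qcal$.

\begin{lemma}\label{lem:span}
The groups $H_*\qcal(x,y)$, for marked pairs $(x,y)$, are spanned by the paths listed in
\eqref{eq:list}.
\end{lemma}
\begin{proof}
Every cycle lies in some $\qcal_j$. So for marked pairs there is no toral homology above
degree one and no dihedral homology above degree zero. The adjoined toral arrows have
degree at least two and the adjoined dihedral arrows have degree at least one. Hence the
remaining homology is spanned by paths of $\qcal_0$.

A toral path of degree at most one contains at most one arrow $t$. If it has an end in
$\scal$, it is an identity, $r_n^\eps$, $t_n^\eps$, $t_m^\eps r_n^\eps$ or
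$r_m^{-\eps}t_m^\eps r_n^\eps$. By \eqref{eq:relations}, those not in \eqref{eq:list} are
boundaries. Also by \eqref{eq:relations}, a dihedral path of $\qcal_0$ is homologous to
zero or to a path containing no $v_mu_n$. The only such paths with an end in $\scal$ are
the identities, $u_n$ and $v_n$.
\end{proof}

Let $\lcal$ be the localising subcategory of the homotopy category of $\rmod\qcal$
generated by the modules $\hat s$ for $s\in\scal$.

\begin{lemma}\label{lem:simple}
For each $p\in\pcal$ there is a short exact sequence of $\qcal$--modules
\[
0\longrightarrow J_p\longrightarrow\hat p\longrightarrow\qq_p\longrightarrow0
\]
in which $J_p$ lies in $\lcal$, and $\qq_p$ is $\qq$ at $p$ and zero at all other cells.
\end{lemma}
\begin{proof}
Let $J_p$ be spanned by the paths of positive length ending at $p$. Each is uniquely of
the form $\gamma f$, where $f$ is a path and $\gamma\colon s\to p$ is an arrow.
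Necessarily $s\in\scal$. Let $J^j$ be spanned by those paths for which $\gamma$ has stage
at most $j$, and put $J^{-1}=0$. We have
\[
d(\gamma f)=(d\gamma)f\pm\gamma\,df.
\]
Since $s\neq p$, the element $d\gamma$ is a combination of paths of positive length, and
their arrows have earlier stage than $\gamma$. Thus each $J^j$ is a dg submodule, and
$J^j/J^{j-1}$ is a direct sum of shifts of modules $\hat s$, one for each arrow $\gamma$
of stage $j$. So each $J^j$ lies in $\lcal$. So does their union $J_p$, which is their
homotopy colimit. The quotient $\hat p/J_p$ is spanned by the identity of $p$.
\end{proof}

\subsection{The Quillen equivalences}

\begin{theorem}\label{thm:comparison}
Let $\mcal$ be a $\Ch(\qq)$--model category whose homotopy category has a system of basic
cells. Then $\mcal$ is Quillen equivalent to $\rmod\qcal$, by a zig-zag that takes each
cell $x$ to $\hat x$.
\end{theorem}
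\begin{proof}
By Theorem~\ref{thm:morita}(b) we may assume that $\mcal=\rmod\rcal$, where $\rcal$ is a dg
category with object set $\gcal$ and the basic cells are the representable modules. In
particular $H_*\rcal(x,y)=[\hat x,\hat y]_*$.

\emph{Step 1: a dg functor.} Define $\theta\colon\qcal_0\to\rcal$ to be the identity on
objects and to send each arrow to a cycle representing the map of the same name. By (C1),
$v_nu_n-\id$ is sent to a boundary. Every other cycle killed in Definition~\ref{def:Q} has
a degree $i$, source $x$ and target $y$ for which (C1) gives $H_i\rcal(x,y)=0$. So $\theta$
extends, stage by stage, to a dg functor $\theta\colon\qcal\to\rcal$.

On marked pairs, $H_*\theta$ takes the spanning set of Lemma~\ref{lem:span} to the basis of
(C1). Hence $\theta$ is a homology isomorphism on every marked pair.

\emph{Step 2: the derived unit.} Extension and restriction of scalars along $\theta$ form a
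Quillen pair, whose right adjoint preserves and detects weak equivalences. Let $\theta_!$ be
the derived left adjoint, so that $\theta_!\hat x=\hat x$. It suffices to prove that the
derived unit is an isomorphism, that is, that
\[
\eta_{x,M}\colon[\hat x,M]_*\longrightarrow[\hat x,\theta_!M]_*
\]
is an isomorphism for every cell $x$ and every $\qcal$--module $M$. For fixed $x$ this is a
map of homology theories in $M$, and for $M=\hat y$ it is the map
$H_*\qcal(x,y)\to H_*\rcal(x,y)$. So Step 1 shows that $\eta_{x,M}$ is an isomorphism
\begin{enumerate}[label=(\roman*),noitemsep]
\item for all $M$, when $x\in\scal$,
\item for all $x$, when $M\in\lcal$.
\end{enumerate}
It remains to treat $x=p'$ and $M=\hat p$, where $p,p'\in\pcal$. By Lemma~\ref{lem:simple},
(ii) and the five lemma, we may replace $\hat p$ by $\qq_p$.

\emph{Step 3: the module $\qq_p$.} Put $Y=\theta_!\qq_p$. By (i) we have
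$[\hat s,Y]_*\cong H_*\qq_p(s)=0$ for all $s\in\scal$, so (C2) applies to $Y$. The fibre of
$\hat p\to Y$ is $\theta_!J_p$. It lies in the localising subcategory generated by the cells
in $\scal$, on which $\phi_{p'}$ vanishes. Therefore
\[
[\hat p',Y]_*\cong\phi_{p'}(Y)\cong\phi_{p'}(\hat p).
\]
If $p'\neq p$, the source and target of $\eta_{p',\qq_p}$ are thus both zero. If $p'=p$, both
are one--dimensional, and the generator $\hat p\to\qq_p$ of the source is sent to the map
$\hat p\to Y$. That map is non-zero, because it induces an isomorphism on $\phi_p$. So
$\eta_{p',\qq_p}$ is an isomorphism in both cases.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rigid}]
The product $d\acal(\ccal)\times dg\acal(\dcal)$ is a $\Ch(\qq)$--model category by
Lemma~\ref{lem:fractions}. There are no non-zero maps between objects of different factors,
so Propositions~\ref{prop:toral} and \ref{prop:dihedral} together give a system of basic
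cells in its homotopy category. The homotopy category of $\osp$ has such a system by
Proposition~\ref{prop:top}, and $\osp$ is Quillen equivalent to a $\Ch(\qq)$--model category
by Theorem~\ref{thm:morita}(a). Applying Theorem~\ref{thm:comparison} twice gives zig-zags
of Quillen equivalences
\[
\osp\ \simeq_Q\ \rmod\qcal\ \simeq_Q\ d\acal(\ccal)\times dg\acal(\dcal).
\]
This proves Theorem~\ref{thm:main}. If $\mcal$ is as in Theorem~\ref{thm:rigid}, the given
triangulated equivalence provides a system of basic cells in its homotopy category. The
argument used for $\osp$ then shows that $\mcal\simeq_Q\rmod\qcal$.
\end{proof}

\begin{rmk}
The equivalence has the expected effect on geometric fixed points. If a spectrum $X$
corresponds to the pair consisting of $N\to\EO\otimes U$ and $M$, then there are natural
isomorphisms
\begin{align*}
\Phi_*^{C_n}(X)&\cong H_*(N\kos c_n),&\Phi_*^{D_{2n}}(X)&\cong H_*M_n,\\
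\Phi_*^{\torus}(X)&\cong H_*U,&\Phi_*^{O(2)}(X)&\cong H_*M_\infty.
\end{align*}
The first two hold because the equivalence matches the cells that represent these functors.
For the other two, let $X\to X'$ be the Bousfield localisation away from the compact objects
$\scal$, see \cite{nee92}. Then (C2) gives $\phi_p(X)\cong\phi_p(X')\cong[p,X']_*$, so each
$\phi_p$ is determined by the cells as well.
\end{rmk}

\end{document}
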